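\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{Res}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\numberwithin{equation}{section}

\title{Spherical Integrals in the Complex Plane via Mountain Passes}
\author{Claude}
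\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential growth rate of the rank one spherical integral at every complex value of its parameter, for every $\beta>0$ and for real or complex spectra. The rate is the height of a mountain pass between the support of the limiting measure and infinity. The formula can fail for deterministic spectra, but it holds under a very weak randomness assumption: for regularly spaced eigenvalues, noise of size $e^{-\sqrt N}$ is enough. We deduce the limiting distribution of the zeros. For $\beta=2$ and independent eigenvalues with connected support, we also treat every finite rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

Fix $\beta>0$ and set $\theta=\beta/2$, $n=\theta N$. The \emph{rank one spherical integral} of $a_1,\ldots,a_N\in\C$ is the entire function
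\[ I_N(u):=\E_\xi\exp\Big(nu\sum_{j=1}^N a_j\xi_j\Big),\qquad (\xi_1,\ldots,\xi_N)\sim\mathrm{Dirichlet}(\theta,\ldots,\theta). \]
For $\beta=1,2,4$, the $\xi_j$ are the squared moduli of the coordinates of a uniform unit vector. In general, $I_N$ is a multivariate Bessel function with one nonzero argument. It is the Fourier--Laplace transform of a diagonal entry of an invariant random matrix, and also the partition function of a spherical spin glass at inverse temperature $u$.

For real spectra and real $u$, the limit of $\frac1n\log I_N(u)$ was found by Guionnet and Ma\"ida \cite{GM}, who also treated complex $u$ near $0$. Fourier inversion and the study of zeros lead to large complex $u$, where the integrand oscillates. The standard tool is steepest descent through a solution of $G(z)=u$, with $G$ the Cauchy transform of the limiting spectral measure. However, this equation may have many solutions or none.

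In this article we find the limit on the whole plane. The main difficulty is the lower bound. When there is no usable saddle point, exponentially large cancellations really can occur. We show that they do not survive a tiny random displacement of the eigenvalues.

\subsection{Main Results: Rank One}

Let $\mu$ be a probability measure on $\C$ with compact support $E$, and put
\[ U(z):=\int\log|z-x|\,d\mu(x),\qquad G(z):=\int\frac{d\mu(x)}{z-x},\qquad S_u(z):=\Re(uz)-U(z). \]
For $u\ne0$ define
\begin{equation}\label{eq:Phi}
m(u):=\sup_\Gamma\,\inf_{z\in\Gamma}S_u(z),\qquad \Phi(u):=m(u)-1-\log|u|,
\end{equation}
where $\Gamma$ ranges over continuous paths which start in $E$ and tend to $\infty$. Set $\Phi(0)=0$.

The eigenvalues $a_j$ may depend on $N$. We always require
\begin{equation}\label{eq:conv}
\frac1N\sum_j\delta_{a_j}\to\mu\quad\text{weakly},\qquad \max_j\dist(a_j,E)\to0 .
\end{equation}

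\begin{assumption}\label{as:mu}
There are $\gamma\in(0,1)$ and $C>0$ such that
\[ C^{-1}r^C\le\mu(B_r(x))\le Cr^\gamma,\qquad x\in E,\quad 0<r\le1 . \]
\end{assumption}

\begin{assumption}\label{as:a}
For each $N$, the random vector $(a_1,\ldots,a_N)$ is exchangeable, and
\begin{enumerate}
\item[(i)] \eqref{eq:conv} holds in probability;
\item[(ii)] $\PP(|a_1-a_2|\le r)\le Cr^\gamma$ for all $r>0$ and all $N$;
\item[(iii)] for every $\e>0$,
\[ N\,\E\Big[\sup_{z\in\C}\PP\big(|a_1-z|\le e^{-\e N}\,\big|\,a_2,\ldots,a_N\big)\Big]\to0 . \]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\beta>0$. Under Assumptions \ref{as:mu} and \ref{as:a}, for every $u\in\C$,
\[ \frac1n\log|I_N(u)|\to\Phi(u)\qquad\text{in probability.} \]
The convergence also holds in $\Lloc(\C)$ in probability. Consequently, counting zeros with multiplicity,
\[ \frac1n\sum_{u:\,I_N(u)=0}\delta_u\to\frac1{2\pi}\Delta\Phi\qquad\text{vaguely, in probability.} \]
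\end{theorem}

\begin{remark}
Assumption \ref{as:a} holds for i.i.d.\ samples from a measure satisfying Assumption \ref{as:mu}. It also holds for the randomly ordered eigenvalues of the GUE, the CUE and the complex Ginibre ensemble. These are orthogonal polynomial ensembles with one-point function $\rho_1\le CN$, and (i) is classical. The inequality $\rho_2(x,y)\le\rho_1(x)\rho_1(y)$ gives (ii). The extremal property of the Christoffel function bounds the conditional density of $a_1$ by $\rho_1$, which gives (iii).
\end{remark}

Without randomness, $\Phi$ is still an upper bound, and it is the limit on part of the plane. We show in Section \ref{sec:level} that $\{S_u>m(u)\}$ has one unbounded component $\Omega$, which is disjoint from $E$. We call $u\neq0$ \emph{detached} if $\overline\Omega$ is also disjoint from $E$.

\begin{theorem}\label{thm:det}
Let $\beta>0$. Suppose that $U:\C\to[-\infty,\infty)$ is continuous, and that the $a_j$ are deterministic and satisfy \eqref{eq:conv}.
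\begin{enumerate}
\item[(i)] For every $u$, we have $\limsup\frac1n\log|I_N(u)|\le\Phi(u)$.
\item[(ii)] The functions $\frac1n\log|I_N|$ are precompact in $\Lloc(\C)$, and each limit point equals $\Phi$ at almost every detached $u$.
\end{enumerate}
If $E$ is finite, then every $u\ne0$ is detached, so $\frac1n\log|I_N|\to\Phi$ in $\Lloc(\C)$.
\end{theorem}

The next example shows that Assumption \ref{as:a} (iii) cannot be dropped.

\begin{example}\label{ex:unif}
Let $\mu$ be uniform on $[0,1]$. We compute in Section \ref{sec:det} that
\begin{equation}\label{eq:unif}
\Phi(u)=\begin{cases}\log\big(|e^u-1|/|u|\big),&|\Im u|\le\pi,\\[2pt] \log\big((|e^u|+1)/|u|\big),&|\Im u|\ge\pi.\end{cases}
\end{equation}
On the other hand, for $\beta=2$ and $a_j=\frac{j-1}{N-1}$,
\begin{equation}\label{eq:grid}
I_N(u)=\Big(\frac{e^v-1}{v}\Big)^{N-1},\qquad v=\frac{Nu}{N-1},
\end{equation}
and the zeros concentrate at the nonzero points of $2\pi\bi\mathbb Z$. Now add to the $a_j$ independent variables uniform on $[-e^{-\sqrt N},e^{-\sqrt N}]$. After a random permutation, Assumption \ref{as:a} holds. The limit becomes \eqref{eq:unif}, and the zeros fill $\{|\Im u|>\pi\}$ with density $\big(8\pi\cosh^2(\Re u/2)\big)^{-1}$.
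\end{example}

We compare these theorems with earlier work. For real spectra and $\beta=1,2$, \cite{GM} covers the real axis and a small complex disc. For $\beta=2$, Gorin and Panova \cite{GP} and Ahn \cite{Ahn} obtain finer asymptotics at complex parameters, provided that there is a descent contour around the spectrum through a saddle point. In \cite{Ahn} this condition is verified near $0$, on a real interval, and on larger sets for particular measures. Two-dimensional regions of zeros for spherical spin glasses were predicted with the replica method by Obuchi and Takahashi \cite{OT}. Theorem \ref{thm:main} needs no contour hypothesis, and it identifies such regions for general spectra. Selecting the dominant saddle by the topology of level sets is a classical idea; see \cite{BHS} for its use in the study of zeros of high derivatives.

\subsection{Main Results: Higher Rank}

Let $\beta=2$ and $A=\diag(a_1,\ldots,a_N)$. The rank $k$ Harish-Chandra--Itzykson--Zuber integral is
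\[ I_N(u_1,\ldots,u_k):=\int_{\mathcal U(N)}\exp\big(N\tr\diag(u_1,\ldots,u_k,0,\ldots,0)VAV^*\big)\,dV . \]

\begin{theorem}\label{thm:rank}
Suppose that $\mu$ satisfies Assumption \ref{as:mu}, that $E$ is connected, and that $a_1,a_2,\ldots$ are i.i.d.\ with law $\mu$. For any distinct nonzero $u_1,\ldots,u_k\in\C$,
\[ \frac1N\log|I_N(u_1,\ldots,u_k)|\to\sum_{i=1}^k\Phi(u_i)\qquad\text{in probability.} \]
\end{theorem}

For real data, additivity in finite rank goes back to \cite{GM} for small parameters and to Guionnet and Husson \cite{GH} in general. We make no claim about higher rank for $\beta\ne2$.

\subsection{Outline}

Up to an explicit factor, $I_N(u)$ is a contour integral $F_N=\frac1{2\pi\bi}\int g_N(z)\,dz$. Our main tool is the entire function
\[ f_N(a)=\frac1{2\pi\bi}\int\frac{g_N(z)}{z-a}\,dz, \]
which for $\beta=2$ is the same integral with one extra eigenvalue $a$. It is easy to evaluate when $a$ is far from the spectrum. The maximum principle then carries this information to a point of $E$. The necessary geometry is in Section \ref{sec:level}, and the estimates on $f_N$ are in Section \ref{sec:extra}.

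The derivatives of $f_N$ at an eigenvalue $a_j$ are multiples of the derivatives of $F_N$ in $a_j$. For random spectra these are rarely much larger than $F_N$. So if $F_N$ were small, $f_N$ would nearly vanish to high order at many points, contradicting its known size. This proves Theorem \ref{thm:main} in Section \ref{sec:random}. Sections \ref{sec:det} and \ref{sec:rank} prove Theorems \ref{thm:det} and \ref{thm:rank}.

\begin{notation}
We write $B_r(z)$ for the open disc of radius $r$ about $z$, and $C,c$ for positive constants whose values may change. We use the following compactness theorem \cite[Theorem 4.1.9]{Hor}. Let $h_N$ be subharmonic on $\C$ and locally uniformly bounded above. Unless $h_N\to-\infty$ locally uniformly, a subsequence converges in $\Lloc$ to a subharmonic $h$. Along this subsequence,
\begin{equation}\label{eq:hartogs}
\limsup_N\,\sup_Kh_N\le\sup_Kh\qquad\text{for every compact }K.
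\end{equation}
\end{notation}

\section{Superlevel Sets}\label{sec:level}

In this section and the next, we assume only that $U:\C\to[-\infty,\infty)$ is continuous. Assumption \ref{as:mu} implies this. Indeed, splitting the integral at distance $2|z-z'|$ from $z$ gives $|U(z)-U(z')|\le C|z-z'|^\gamma$ for $|z-z'|\le 1$.

Fix $u\ne0$. By rotating the spectrum we may assume $u>0$. Write $S=S_u$ and $m=m(u)$. The function $S$ is superharmonic on $\C$ and harmonic off $E$. Choose $R_0$ with $E\subset B_{R_0}(0)$, take any $R\ge R_0+2/u$, and define the half-strips
\[ T:=\{\Re z\le R,\ |\Im z|\le R\},\qquad T':=\{\Re z\le R+1,\ |\Im z|\le R+1\}. \]
Outside $T$ we have $|G|\le u/2$. Hence $S$ increases to $+\infty$ along every rightward ray starting outside $T$. Inside $T'$, $S(z)\to-\infty$ as $z\to\infty$. The number $m$ is finite: a rightward ray from $E$ gives a lower bound, and every admissible path crosses $\{|z|=R\}$.

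The uniqueness statement in the next lemma is proved for real measures in \cite[\S3]{Ahn}.

\begin{lemma}\label{lem:level}
For each $c\in\R$, the set $\{S>c\}$ has exactly one unbounded component $\Omega_c$, and $\Omega_c$ contains $\{S>c\}\setminus T$. Moreover:
\begin{enumerate}
\item[(i)] $\Omega_c$ and $W_c:=\Omega_c\cup(\C\setminus T)$ are simply connected;
\item[(ii)] $\Omega_c$ meets $E$ if and only if $c<m$;
\item[(iii)] the function $v\mapsto m(v)$ is Lipschitz near $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two points of $\{S>c\}\setminus T$ are joined within this set by two rightward segments and a distant vertical segment. Since $\{S>c\}\cap T$ is bounded, the first assertion follows.

By the minimum principle, the interior of a Jordan curve in $\Omega_c$ lies in $\Omega_c$. So $\Omega_c$ is simply connected. The set $\C\setminus T$ is also simply connected, and the intersection of the two is connected. This gives (i).

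If $c<m$, an admissible path lies in $\{S>c\}$, hence in $\Omega_c$. Conversely, a point of $E\cap\Omega_c$ is joined to $\infty$ within $\Omega_c$ by a compact arc followed by a rightward ray outside $T$. The infimum of $S$ on this path exceeds $c$. This gives (ii).

For $v$ near $u$, $S_v$ still increases along rightward rays outside $T$, and $m(v)\ge c_0$ for some constant $c_0$. Choose $R'$ so large that $S_v<c_0-1$ on $T\cap\{|z|=R'\}$ for all such $v$. Then $m(v)$ is unchanged if \eqref{eq:Phi} is taken over paths in $\overline{B_{R'}(0)}$ from $E$ to $\{|z|=R'\}$. On such paths $|S_v-S_{v'}|\le R'|v-v'|$, which gives (iii).
\end{proof}

Put $\Omega:=\Omega_m$ and define the continuous function
\[ H(z):=\begin{cases}S(z),&z\in\Omega,\\ m,&z\notin\Omega.\end{cases} \]
Note that $H=m$ on $E$.

\begin{lemma}\label{lem:corner}
Suppose $u$ is detached. Then there are a critical point $z_*\in\partial\Omega$ of $S$ and a component $K_*$ of $\C\setminus\overline\Omega$ such that $K_*$ contains
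\begin{itemize}
\item a disc with $z_*$ on its boundary,
\item a point where $S<m$, and
\item a point of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Take paths in $\overline{B_{R'}(0)}$, as in the previous proof, on which the minimum of $S$ tends to $m$. A Hausdorff limit of these paths is a connected subset of $\{S\ge m\}$. It meets $E$, and it contains a point outside $T$, which lies in $\overline\Omega$. If $\partial\Omega$ had no critical point, the implicit function theorem would show that $\overline\Omega$ is relatively open in $\{S\ge m\}$. The limit set would then lie in $\overline\Omega$, contradicting $\overline\Omega\cap E=\emptyset$. So $z_*$ exists.

In a conformal coordinate $w$ centered at $z_*$, we have $S-m=\Re w^q$ with $q\ge2$. A small $w$-disc has $q$ sectors where $S>m$, alternating with $q$ sectors where $S<m$. Exactly one of the former lies in $\Omega$. Otherwise, a Jordan curve in $\Omega\cup\{z_*\}$ running through two of them would enclose points where $S<m$, against the minimum principle.

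Remove the closure of this sector from the $w$-disc, and let $K_*$ be the component of $\C\setminus\overline\Omega$ containing the rest. The first two properties are clear. Any other sector where $S>m$ lies in a bounded component $\Omega'\subset K_*$ of $\{S>m\}$. Since $S=m$ on $\partial\Omega'$, the function $S$ cannot be harmonic on $\Omega'$. Thus $\Omega'$ meets $E$.
\end{proof}

We now fix a point $x_0\in E$, depending only on $\mu$ and $u$. If $u$ is detached, take $x_0\in E\cap K_*$. Otherwise take $x_0\in E\cap\partial\Omega$.

\section{An Extra Eigenvalue}\label{sec:extra}

\subsection{Contour Integral Formula}

Let $a_1,\ldots,a_M\in B_{R_0}(0)$, where $0\le N-M=O(1)$. Using principal branches, set
\[ g_N(z):=e^{nuz}\prod_{j=1}^M(z-a_j)^{-\theta},\qquad z\notin T, \]
\[ F_N:=\frac1{2\pi\bi}\int_{\partial T'}g_N(z)\,dz,\qquad f_N(a):=\frac1{2\pi\bi}\int_{\partial T'}\frac{g_N(z)}{z-a}\,dz\quad(a\in T). \]
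The contour is positively oriented. Enlarging $R$ does not change these integrals, so $f_N$ is entire.

Suppose $M=N$. The classical identity $\E_\xi(z-\sum a_j\xi_j)^{-n}=\prod(z-a_j)^{-\theta}$ holds for $z\notin T$; see \cite{MP} for its use in this context. Together with Hankel's integral for $1/\Gamma(n)$, it gives
\begin{equation}\label{eq:rep}
I_N(u)=\Gamma(n)(nu)^{1-n}F_N,\qquad \frac1n\log|I_N(u)|=\frac1n\log|F_N|-1-\log|u|+o(1).
\end{equation}
Both formulas extend to complex $u$ with $\Re u>0$, the second locally uniformly. Differentiation under the integral gives
\begin{equation}\label{eq:deriv}
\partial_{a_j}^{\,l+1}F_N=\frac{\theta(\theta+1)\cdots(\theta+l)}{l!}\,f_N^{(l)}(a_j),\qquad l\ge0 .
\end{equation}

\subsection{Asymptotics}

Fix a real $a_0>R+2$ such that $S(a_0)>m$ and $ua_0-\log(2a_0)>u(R+1)$. Then $a_0\in\Omega$.

\begin{lemma}\label{lem:far}
Fix $s>0$, and let $\mathcal C$ be the boundary of a larger half-strip containing $T'$ and $a_0$ in its interior. Uniformly over $a_1,\ldots,a_M\in B_{R_0}(0)$,
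\[ \Big|\int_{\mathcal C}g_N(z)(z-a_0)^{-s}\,dz\Big|=|g_N(a_0)|\,e^{o(N)}. \]
\end{lemma}

\begin{proof}
Deform $\mathcal C$ into the two halves of $\partial T'$ and a loop around $[R+1,a_0]$. On $\partial T'$ we have $|g_N(z)|\le e^{nu\Re z}$, so these parts contribute $O(e^{nu(R+1)})$. By the choice of $a_0$, this is exponentially smaller than $|g_N(a_0)|$.

Near the segment, $\kappa_N:=g_N'/(ng_N)$ satisfies $|\kappa_N-u|\le u/2$. Substitute $z=a_0+t/n$, with $t$ on a truncated Hankel contour. For bounded $t$,
\[ g_N(z)/g_N(a_0)=e^{\kappa_N(a_0)t+O(1/n)}, \]
and for $t<0$ this ratio is at most $e^{ut/2}$ in modulus. The loop therefore contributes
\[ 2\pi\bi\,g_N(a_0)\frac{(n\kappa_N(a_0))^{s-1}}{\Gamma(s)}(1+o(1)).\qedhere \]
\end{proof}

For the rest of this section the $a_j$ are deterministic and satisfy \eqref{eq:conv}. Let $h_N:=\frac1n\log|f_N|$.

\begin{lemma}\label{lem:upper}
We have $\limsup\frac1n\log|F_N|\le m$, and $h_N\le H+o(1)$ uniformly on compact sets.
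\end{lemma}

\begin{proof}
Fix $c>m$ and $\e>0$. Since $\overline{\Omega_c}\subset\Omega$, the set $W_c$ has positive distance from $E$. For large $N$ it contains no $a_j$. By Lemma \ref{lem:level} (i), $g_N$ continues analytically to $W_c$, where
\begin{equation}\label{eq:g}
|g_N(z)|\le(1+|z|)^Ce^{n(S(z)+o(1))}\qquad\text{uniformly.}
\end{equation}

Let $\phi:\R\to[0,1]$ be smooth, equal to $0$ below $c+\e/2$ and to $1$ above $c+\e$. Set $\chi_1=\phi(S)$ on $\Omega_c$ and $\chi_1=0$ elsewhere; this function is smooth. Let $\chi_2$ be smooth with bounded gradient, equal to $0$ within distance $1/3$ of $T$ and to $1$ beyond distance $2/3$. Put
\[ \chi:=1-(1-\chi_1)(1-\chi_2). \]
Then $\chi=1$ near $\partial T'$, and the support of $\chi$ has positive distance from $T\setminus\Omega_c=\C\setminus W_c$. The gradient of $\chi$ is bounded. It is supported in $T'\cap\{S\le c+\e\}$, because $\chi_1=1$ on $\{S>c+\e\}\setminus T$.

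For $a\in T\setminus\Omega_c$, Green's formula gives
\[ F_N=\frac1\pi\iint_{T'}g_N\,\bar\partial\chi,\qquad f_N(a)=\frac1\pi\iint_{T'}\frac{g_N(z)}{z-a}\,\bar\partial\chi(z). \]
By \eqref{eq:g} and the exponential decay of $e^S$ in $T'$, both are at most $e^{n(c+\e+o(1))}$ in modulus, uniformly in $a$. This proves the first claim.

For the second, enlarge $R$ so that $T$ contains the given compact set. Since $H(a)<c$ implies $a\notin\Omega_c$, it suffices to apply the bound for finitely many levels $c=m+\e,m+2\e,\ldots$.
\end{proof}

\begin{proposition}\label{prop:key}
The sequence $h_N$ is precompact in $\Lloc(\C)$. Every subharmonic limit point $h$ satisfies
\[ h\le H,\qquad h=S\ \text{ on }\Omega,\qquad h(x_0)=m . \]
If $u$ is detached, then $h\equiv m$ on $K_*$. In all cases, for each $r>0$,
\begin{equation}\label{eq:key}
\liminf_{N\to\infty}\ \sup_{B_r(x_0)}h_N\ge m .
\end{equation}
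\end{proposition}

\begin{proof}
Lemma \ref{lem:far} with $s=1$ gives $h_N(a_0)\to S(a_0)$. With Lemma \ref{lem:upper}, this gives precompactness and $h\le H$. By \eqref{eq:hartogs}, $h(a_0)=S(a_0)$. Thus the nonpositive subharmonic function $h-S$ on $\Omega$ vanishes at a point, and so it vanishes identically. Upper semicontinuity now gives $h=m$ on $\partial\Omega$. This proves $h(x_0)=m$ when $u$ is not detached.

Let $u$ be detached. On $K_*$, either $h\equiv m$ or $h<m$ everywhere. Suppose the latter, and let $B$ be the disc from Lemma \ref{lem:corner}. On the concentric closed disc of half the radius, $h$ is bounded away from $m$. Comparison with a radial harmonic function on the remaining annulus gives
\[ h(z)\le m-c\dist(z,\partial B),\qquad z\in B. \]
Since $z_*$ is critical, we also have $h\le H\le m+C|z-z_*|^2$ near $z_*$. The mean of $h$ over $\{|z-z_*|=\rho\}$ is therefore at most $m+C\rho^2-c\rho$. For small $\rho$ this is less than $m=h(z_*)$, contradicting subharmonicity.

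Finally, the mean of $h$ over $B_r(x_0)$ is at least $h(x_0)=m$. This implies \eqref{eq:key}.
\end{proof}

\section{Random Spectra}\label{sec:random}

In this section Assumptions \ref{as:mu} and \ref{as:a} hold and $M=N$. We work on the event that all $a_j$ lie in $B_{R_0}(0)$, whose probability tends to $1$. The bounds of Lemma \ref{lem:upper} and \eqref{eq:key} hold along every deterministic sequence satisfying \eqref{eq:conv}, for any subsequence of values of $N$. Hence they hold in probability here.

\subsection{Logarithmic Derivatives}

\begin{lemma}\label{lem:logder}
For fixed $L\ge1$ and $\e>0$, with probability tending to $1$,
\[ |f_N^{(l)}(a_1)|\le e^{\e N}|F_N|,\qquad 0\le l<L . \]
\end{lemma}

\begin{proof}
Condition on $a_2,\ldots,a_N$, and regard $F_N$ as a function $\varphi$ of $a_1$. By \eqref{eq:rep}, $\varphi$ is entire and $|\varphi|\le e^{CN}$ on $B_{4a_0}(a_0)$. Lemma \ref{lem:far}, with $s=\theta$ and $M=N-1$, gives $|\varphi(a_0)|\ge e^{-CN}$. By Jensen's formula, $\varphi$ has at most $CN$ zeros $\zeta$ in $B_{3a_0}(a_0)$.

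On this disc write $\varphi(a)=e^{\psi(a)}\prod_\zeta(a-\zeta)$. The maximum principle on $B_{4a_0}(a_0)$ gives $\Re\psi\le CN$, while $\Re\psi(a_0)\ge-CN$. By the Borel--Carath\'eodory inequality, $|\psi^{(l)}|\le C_lN$ on $B_{2a_0}(a_0)\supset B_{R_0}(0)$ for $l\ge1$.

Let $\rho=e^{-\e N/2L}$. If $a_1$ has distance at least $\rho$ from every $\zeta$, it follows that
\[ |\varphi^{(l)}(a_1)|\le C_L(N/\rho)^L|\varphi(a_1)|,\qquad 1\le l\le L . \]
By Assumption \ref{as:a} (iii) and a union bound, this happens with probability tending to $1$. Now apply \eqref{eq:deriv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The case $u=0$ is trivial. By \eqref{eq:rep} and Lemma \ref{lem:upper}, pointwise convergence reduces to a lower bound on $|F_N|$.

Fix a small $r>0$ with $\mu(\partial B_r(x_0))=0$, and set
\[ p:=\mu(B_r(x_0)),\qquad \omega:=C_0r^\gamma,\qquad L:=\lceil8\theta\omega/p\rceil . \]
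Since $U$ is H\"older continuous and $H(x_0)=m$, we may choose $C_0$, independent of $r$, so that $H\le m+\omega/2$ on $\overline{B_{5r}(x_0)}$. With probability tending to $1$,
\begin{equation}\label{eq:two}
\sup_{B_r(x_0)}|f_N|\ge e^{n(m-\omega/2)},\qquad \sup_{B_{5r}(x_0)}|f_N|\le e^{n(m+\omega)} .
\end{equation}
Below, the constants $C$ do not depend on $r$ or $N$.

\textbf{Step 1.} We select interpolation nodes. By the lower bound in Assumption \ref{as:mu}, there is a constant $K$ such that $\rho:=r^K$ satisfies $\rho^{\gamma/2}\le rp^2$ for all small $r$. Let
\[ Y_j:=\sum_{i\ne j}\mathbf 1\{|a_i-a_j|<\rho\}\log\frac1{|a_i-a_j|}. \]
Assumption \ref{as:a} (ii) gives $\E Y_j\le CN\rho^{\gamma/2}$, so $\PP(Y_j>pN)\le Crp$. Hence, with probability at least $1-Cr$, at most $pN/4$ indices have $Y_j>pN$.

Each of the following holds with probability tending to $1$:
\begin{itemize}
\item all distances $|a_i-a_j|$, $i\ne j$, exceed $N^{-3/\gamma}$, by (ii) and a union bound;
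\item $B_r(x_0)$ contains $(p+o(1))N$ eigenvalues;
\item the bound of Lemma \ref{lem:logder}, with $\e=r$, holds at all but $o(N)$ eigenvalues, by exchangeability.
\end{itemize}
So with probability at least $1-Cr-o(1)$, there is a set $X\subset B_r(x_0)$ of eigenvalues, with $pN/2\le|X|\le2pN$, each of which satisfies that bound and has $Y_j\le pN$. Put $\Pi(z):=\prod_{x\in X}(z-x)$. For $x\in X$ and $0\le l<L$, we have
\begin{equation}\label{eq:nodes}
|f_N^{(l)}(x)|\le e^{rN}|F_N|,\qquad |\Pi'(x)|\ge e^{-pN}\rho^{2pN}\ge e^{-CpN\log(1/r)} .
\end{equation}

\textbf{Step 2.} We apply Hermite's interpolation formula, with multiplicity $L$ at each node. For $a\in B_r(x_0)\setminus X$, the residue theorem gives
\begin{equation}\label{eq:hermite}
f_N(a)=\frac1{2\pi\bi}\oint_{|z-x_0|=5r}\frac{\Pi(a)^L}{\Pi(z)^L}\frac{f_N(z)}{z-a}\,dz-\sum_{x\in X}\res_{z=x}\frac{\Pi(a)^L}{\Pi(z)^L}\frac{f_N(z)}{z-a}.
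\end{equation}
On the circle, $|\Pi(a)/\Pi(z)|\le2^{-|X|}$. Also $L|X|\log2\ge2n\omega$ by the choice of $L$. By \eqref{eq:two}, the integral term is at most $2e^{n(m-\omega)}$ in modulus.

Write $\Pi(z)=(z-x)\Pi_x(z)$. The residue at $x$ is the coefficient of $(z-x)^{L-1}$ in
\[ f_N(z)\cdot\frac{(a-x)^L}{z-a}\cdot\frac{\Pi_x(a)^L}{\Pi_x(z)^L}. \]
Consider Taylor coefficients at $x$ of order less than $L$. Those of the middle factor are at most $1$, since $|a-x|\le1$. Those of the last factor are at most $N^{O(1)}|\Pi'(x)|^{-L}$, since $|\Pi_x(a)|\le1$ and the nodes are $N^{-3/\gamma}$-separated. By \eqref{eq:nodes}, the sum in \eqref{eq:hermite} is at most
\[ N^{O(1)}\,|F_N|\,\exp\big(rN+CLpN\log(1/r)\big). \]

\textbf{Step 3.} By \eqref{eq:two}, there is an $a$ for which the left side of \eqref{eq:hermite} is exponentially larger than the integral term. Since $Lp\le8\theta\omega+p\le Cr^\gamma$, we obtain
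\[ \liminf_{N\to\infty}\PP\Big(\frac1n\log|F_N|\ge m-Cr^\gamma\log(1/r)\Big)\ge1-Cr . \]
Letting $r\to0$ proves the pointwise convergence.

The functions $\frac1n\log|I_N|$ are subharmonic, vanish at $0$, and are at most $R_0|u|$. They therefore lie in a fixed compact subset of $\Lloc(\C)$, and are uniformly integrable on discs. By Fubini's theorem they converge to $\Phi$ in measure on discs, in probability. Convergence in $\Lloc$ follows, and applying $\frac1{2\pi}\Delta$ gives the statement about zeros. \qed

\section{Deterministic Spectra and Examples}\label{sec:det}

\subsection{Proof of Theorem \ref{thm:det}}

Part (i) follows from \eqref{eq:rep} and Lemma \ref{lem:upper}. Precompactness was just noted. Let $\psi$ be a subharmonic limit point, and restrict to a subsequence converging to it. Then $\psi\le\Phi$ almost everywhere.

By Lemma \ref{lem:level} (iii), $m$ is differentiable almost everywhere. Let $u$ be a detached point of differentiability, again with $u>0$, and suppose that $\psi(u)<\Phi(u)$. Write $F_N(v)$ and $f_N(a;v)$ for our integrals at the parameter $v$. By upper semicontinuity, \eqref{eq:hartogs} and \eqref{eq:rep}, there is $\delta>0$ such that $|F_N(v)|\le e^{n(m(u)-\delta)}$ for all $v$ near $u$ and all large $N$.

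The definitions give $\partial_v\big(e^{-nva}f_N(a;v)\big)=ne^{-nva}F_N(v)$, so
\[ f_N(a;u)=e^{-n(v-u)a}f_N(a;v)-n\int_u^ve^{-n(t-u)a}F_N(t)\,dt . \]
By Lemma \ref{lem:corner}, there is a closed disc $B\subset K_*$ on which $S_u<m(u)$. For $v$ close to $u$ we also have $S_v<m(v)$ on $B$. Lemma \ref{lem:upper} at the parameter $v$ then gives $|f_N(a;v)|\le e^{n(m(v)+o(1))}$ on $B$. Hence, for such $v$,
\[ \frac1n\log|f_N(a;u)|\le\max\big\{m(v)-\Re((v-u)a),\ m(u)-\delta/2\big\}+o(1),\qquad a\in B . \]
The left side tends to $m(u)$ in $L^1(B)$, by Proposition \ref{prop:key}. Therefore
\[ m(v)\ge m(u)+\Re((v-u)a) \]
for all $a\in B$ and all $v$ near $u$. At a point of differentiability this is possible for at most one $a$, a contradiction. This proves (ii).

If $E$ is finite, then $S_u=+\infty$ on $E$, whereas $S_u=m(u)$ on $\partial\Omega$. So $u$ is detached. \qed

\subsection{Examples}

\begin{example}[Bounded densities on the line]
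Suppose $\mu$ has a density on $\R$ bounded by $D$, and $|\Im u|\ge\pi D$. Then
\begin{equation}\label{eq:legendre}
m(u)=\max_{x\in E}\big(x\Re u-U(x)\big).
\end{equation}
The right side is an upper bound because paths start in $E$. For the lower bound, note that $|\partial_yU(x+\bi y)|\le\pi D$. So $S_u$ is nondecreasing along one of the two vertical rays from a maximizer.

For the uniform measure on $[0,1]$, we have $U(x)=x\log x+(1-x)\log(1-x)-1$ on $E$. Then \eqref{eq:legendre} gives the second line of \eqref{eq:unif}. When $\beta=2$, $F_N$ is the divided difference of $e^{Nuz}$ at the $a_j$, which gives \eqref{eq:grid}. Thus $\Phi(u)\ge\log|(e^u-1)/u|$ on $\{|\Im u|<\pi\}$, by Theorem \ref{thm:det} (i). The difference of the two sides is subharmonic on this strip, grows at most linearly, and vanishes on its boundary. The Phragm\'en--Lindel\"of principle gives the first line of \eqref{eq:unif}.
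\end{example}

\begin{example}[Ginibre and CUE]
Let $\mu$ be uniform on the unit disc or the unit circle, so that $U(z)=\log|z|$ for $|z|\ge1$. For $u>0$, the ray $[1,\infty)$ bounds $m(u)$ from below. The circle of radius $\max(1,1/u)$ bounds it from above by the same number. Hence
\[ \Phi(u)=\big(|u|-1-\log|u|\big)\mathbf 1\{|u|\ge1\}, \]
and the zeros have limiting density $1/(2\pi|u|)$ on $\{|u|>1\}$.
\end{example}

\section{Higher Rank}\label{sec:rank}

In this section $\theta=1$, $n=N$, and the hypotheses of Theorem \ref{thm:rank} hold. We first record a variant of Cartan's minimum modulus estimate.

\begin{lemma}\label{lem:cartan}
Let $x\in E$ and $r\le1$. Suppose $v\ge0$ is superharmonic on $B_{5r}(x)$, and $v(y)\le\eta$ for some $y\in B_r(x)$. Then
\[ \mu\{a\in B_r(x):v(a)>\delta\}\le Ce^{-c\delta/\eta}, \]
where $C,c$ depend only on $\mu$.
\end{lemma}

\begin{proof}
We may assume $v(y)>0$. Let $\mathcal G$ be the Green function of $B_{4r}(y)$. By the Riesz decomposition, $v/v(y)$ is an average of a positive harmonic function equal to $1$ at $y$ and of the functions $\mathcal G(\cdot,w)/\mathcal G(y,w)$.

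On $B_{2r}(y)\supset B_r(x)$, Harnack's inequality bounds the harmonic function by $5$, and likewise the functions with $|w-y|\ge3r$. The others are at most $4\log(8r/|\cdot-w|)$, since $\mathcal G(y,w)\ge\log(4/3)$. By Assumption \ref{as:mu}, $\sup_w\int|a-w|^{-\gamma/2}d\mu(a)<\infty$. Jensen's inequality therefore gives
\[ \int_{B_r(x)}\exp\Big(\frac{\gamma\,v(a)}{8\,v(y)}\Big)d\mu(a)\le C, \]
and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $P_M(z)=\prod_{j\le M}(z-a_j)$. For $J\subset\{1,\ldots,k\}$ and a monic polynomial $P$, set
\[ D_J(P):=\det\Big(\frac1{2\pi\bi}\oint\frac{z^be^{Nu_iz}}{P(z)}\,dz\Big)_{i\in J,\ 0\le b<|J|},\qquad D_\emptyset:=1, \]
where the contour surrounds all zeros of $P$. The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}, with $N-k$ arguments sent to $0$, reads
\[ I_N(u_1,\ldots,u_k)=\pm\prod_{i=1}^k\frac{(N-i)!}{(Nu_i)^{N-k}}\cdot\frac{D_{\{1,\ldots,k\}}(P_N)}{\prod_{i<j}N(u_i-u_j)} . \]
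Write $m_i,\Omega^{(i)},H_i$ for the objects attached to $u_i$. It suffices to show that for every $J$ and every fixed $d\ge0$,
\begin{equation}\label{eq:induct}
\frac1N\log|D_J(P_{N-d})|\to\sum_{i\in J}m_i\qquad\text{in probability.}
\end{equation}
We use induction on $|J|$, the empty case being trivial.

\textbf{Step 1.} Let $M=N-d$ and $P=P_{M-1}$, and define
\[ \varphi_i(a):=\frac{e^{-Nm_i}}{2\pi\bi}\oint\frac{e^{Nu_iz}\,dz}{P(z)(z-a)},\qquad \Psi(a):=e^{-N\sum_{i\in J}m_i}D_J\big((z-a)P\big). \]
Up to the factor $e^{-Nm_i}$, $\varphi_i$ is the function $f_N$ of Section \ref{sec:extra} at the parameter $u_i$. Column operations and expansion along the first column give
\[ \Psi=\sum_{i\in J}c_i\varphi_i,\qquad c_i=\pm e^{-N\sum_{j\in J\setminus i}m_j}D_{J\setminus i}(P). \]
It is enough to prove \eqref{eq:induct} along a further subsequence of any given subsequence. By induction, we may therefore assume that $|c_i|=e^{o(N)}$ and \eqref{eq:conv} hold almost surely. Fix such a realization. Lemma \ref{lem:upper} gives, locally uniformly,
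\begin{equation}\label{eq:Psi}
\frac1N\log|\Psi|\le\max_{i\in J}(H_i-m_i)+o(1).
\end{equation}

On $\bigcup_{i\in J}\Omega^{(i)}$ this maximum is positive. Off finitely many lines it is attained by only one index, because $S_{u_i}-S_{u_j}$ is a nonconstant linear function. Proposition \ref{prop:key} then shows that $\frac1N\log|\Psi|$ converges to this maximum locally in measure on the union. In particular the sequence is precompact in $\Lloc(\C)$. Let $h$ be any subharmonic limit point.

\textbf{Step 2.} We find a deterministic $x\in E$ with $h(x)=0$. If some $u_i$, $i\in J$, is not detached, take $x\in E\cap\partial\Omega^{(i)}$. Step 1 and upper semicontinuity give $h(x)=0$.

Otherwise take any $x\in E$. Since $E$ is connected, it lies in one component of $\C\setminus\bigcup_{i\in J}\overline{\Omega^{(i)}}$, on which $h\le0$. Suppose $h(x)<0$. Then $h<0$ on this whole component. By \eqref{eq:hartogs}, there is $\delta>0$ such that $|\Psi|\le e^{-\delta N}$ on a fixed neighborhood $\mathcal V$ of $E$, along the subsequence defining $h$.

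By the residue theorem, $P\varphi_j$ equals $e^{N(u_ja-m_j)}$ minus a polynomial of degree less than $\deg P$. Fix $i\in J$ and let $\mathcal D=\prod_{j\in J\setminus i}(N^{-1}\partial-u_j)$. Then
\[ \mathcal D(P\Psi)(z)=c'e^{N(u_iz-m_i)}-Q(z),\qquad c'=c_i\prod_{j\in J\setminus i}(u_i-u_j),\qquad \deg Q<\deg P . \]
Choose a cycle $\Sigma$ in $\mathcal V\setminus E$ winding once around each point of $E$. On $\Sigma$ we have $P^{(l)}/P=O(N^l)$, so Cauchy's estimates give $|\mathcal D(P\Psi)/P|\le Ce^{-\delta N}$.

For $a$ near $E$, the function $Q(z)/(P(z)(z-a))$ is $O(z^{-2})$ at infinity, and $\Sigma$ winds once around each of its poles. Its integral over $\Sigma$ vanishes. Hence
\[ c'\varphi_i(a)=\frac1{2\pi\bi}\int_\Sigma\frac{\mathcal D(P\Psi)(z)}{P(z)(z-a)}\,dz=O(e^{-\delta N}) \]
on a neighborhood of $E$. Since $|c'|=e^{o(N)}$, this contradicts \eqref{eq:key}. Thus $h(x)=0$.

\textbf{Step 3.} Fix $\delta>0$ and a small $r>0$, and let $\omega=C_0r^\gamma$ with $C_0$ large. For large $N$, \eqref{eq:Psi} shows that $v=2\omega-\frac1N\log|\Psi|$ is nonnegative on $B_{5r}(x)$. By Step 2, $v\le3\omega$ somewhere in $B_r(x)$. Lemma \ref{lem:cartan} gives, almost surely,
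\[ \limsup_{N\to\infty}\mu\{a\in B_r(x):|\Psi(a)|<e^{-\delta N}\}\le Ce^{-c\delta r^{-\gamma}} . \]

The event $\mathcal B:=\{|\Psi(a_M)|<e^{-\delta N}\}$ depends only on $D_J(P_M)$, so it is symmetric in $a_1,\ldots,a_M$. By the law of large numbers,
\[ \PP\big(\mathcal B,\ a_M\in B_r(x)\big)=\E\Big[\mathbf 1_{\mathcal B}\frac1M\sum_{j=1}^M\mathbf 1\{a_j\in B_r(x)\}\Big]=\mu(B_r(x))\,\PP(\mathcal B)+o(1). \]
Since $a_M$ is independent of $\Psi$, the last two displays and Fatou's lemma give
\[ \limsup_{N\to\infty}\PP(\mathcal B)\le Cr^{-C}e^{-c\delta r^{-\gamma}} . \]
Letting $r\to0$ proves the lower bound in \eqref{eq:induct}. The upper bound is \eqref{eq:Psi} at $a_M\in E$.
\end{proof}

\end{document}
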